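\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\def\les{\lesssim}
\def\nab{\nabla}
\def\p{\partial}
\def\ga{\gamma}
\def\K{\mathcal{K}}
\def\Q{\mathcal{Q}}
\def\Qb{\overline{\mathcal{Q}}}
\def\E{\mathcal{E}}
\def\F{\mathcal{F}}
\def\Dt{\mathcal{D}_t}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\err}{err}
\DeclareMathOperator*{\osc}{osc}

\begin{document}

\title[A breakdown criterion along causal curves]
{On a breakdown criterion along causal curves in Einstein vacuum space-time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that an Einstein vacuum space-time with a compact CMC foliation, or with an asymptotically flat maximal foliation, can be continued as long as the second fundamental form of the leaves is square integrable along causal curves, uniformly in the curve. No supremum over the leaves is taken and nothing is assumed on the lapse. The proof rests on a trace estimate for the gradient of the lapse.
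\end{abstract}

\maketitle

\section{\bf Introduction}

Let $\mathbf g$ be a smooth solution of the Einstein vacuum equations on $\Sigma\times[t_0,t_*)$, where $\Sigma$ is a connected oriented $3$-manifold and $t_*<\infty$. In coordinates transported along the future unit normal $\mathbf T$ of the leaves $\Sigma_t$, we write
\begin{equation}\label{metric}
\mathbf g=-n^2dt^2+g_{ij}dx^idx^j,\qquad \p_tg_{ij}=-2nk_{ij}.
\end{equation}
Here $n$ is the lapse and $k$ is the second fundamental form. The connection of $g=g(t)$ is denoted by $\nab$. We work in either of the two standard gauges.
\begin{itemize}
\item[(CMC)] $\Sigma$ is closed, $\Tr k=t$ and $t_*<0$.
\item[(MAX)] $\Tr k=0$, and the leaves are complete and asymptotically flat with one end. By this we mean that $g_{ij}-\delta_{ij}$ and $n-1$ are $O(|x|^{-1})$ and that $k=O(|x|^{-2})$, each spatial derivative gaining one power of $|x|^{-1}$, uniformly on compact subintervals of $[t_0,t_*)$.
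\end{itemize}
We call $t_*$ a breakdown time if the space-time cannot be extended, together with its foliation, beyond $t_*$.

\subsection{Main result}

A \emph{causal curve} is a Lipschitz map $\ga$ from a subinterval of $[t_0,t_*)$ to $\Sigma$ with $|\dot\ga(t)|_{g(t)}\le n(\ga(t),t)$ almost everywhere. The constant maps are the integral curves of $\mathbf T$, and we call them \emph{normal curves}. For a function $f$ on the space-time we set
$$
\int_\ga f:=\int f(\ga(t),t)\,dt .
$$

The known breakdown criteria that involve only first derivatives of $\mathbf g$ take a supremum over $\Sigma_t$ before integrating in time. They therefore add up contributions from events which no single observer can visit. We ask whether the two operations can be interchanged, so that breakdown is detected on individual world lines. The answer is affirmative.

\begin{theorem}[{\bf Main Theorem}]\label{main}
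In either gauge {\rm(CMC)} or {\rm(MAX)}, assume that
\begin{equation}\label{cond}
\K:=\sup_{\ga\ \mathrm{causal}}\int_\ga|k|^2<\infty .
\end{equation}
Then the space-time curvature $\mathbf R$ and the lapse satisfy
\begin{equation}\label{mainest}
\sup_{t_0\le t<t_*}\Big(\|\mathbf R\|_{L^2(\Sigma_t)}+\|\nab k\|_{L^2(\Sigma_t)}+\|\nab n\|_{L^\infty(\Sigma_t)}\Big)<\infty,
\end{equation}
and $t_*$ is not a breakdown time.
\end{theorem}

Neither a lower bound on $n$ nor any bound on $\nab n$ is assumed. Moreover the norm in \eqref{cond} gives no control of the $L^q$ norm on a leaf for any $q>2$. For instance, in Minkowski space the function $f=F(x^1-2t)$ has $\int_\ga f^2\le\|F\|^2_{L^2(\mathbb R)}$ on every causal curve, and $F\in L^2$ is arbitrary.

\subsection{Application}

By the Hamiltonian constraint, $|k|^2$ differs from the scalar curvature $R$ of $g(t)$ by the bounded quantity $(\Tr k)^2$. Theorem \ref{main} thus has the following consequence.

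\begin{corollary}\label{cor}
If $t_*$ is a breakdown time, then $\sup_\ga\int_\ga R=+\infty$. In particular $\int_{t_0}^{t_*}\|k\|^2_{L^\infty(\Sigma_t)}dt=\infty$.
\end{corollary}

At the end of the introduction of \cite{KR}, Klainerman and Rodnianski suggested that their criterion should hold with an $L^2$ norm in time, and that $\nab\log n$ might be removed from it in exchange for a pointwise bound on $n$. The last assertion of Corollary \ref{cor} contains both refinements, in both gauges, without the bound on $n$.

\subsection{Comparison to earlier criteria}

Anderson \cite{An} proved that a CMC foliation continues while $\|\mathbf R\|_{L^\infty}$ is bounded. Klainerman and Rodnianski \cite{KR} replaced this by boundedness of $\|k\|_{L^\infty}+\|\nab\log n\|_{L^\infty}$, and Shao \cite{Sh} extended their result to scalar and Maxwell fields. Parlongue \cite{Pa} treated maximal foliations for which this quantity is square integrable in time and $n^{-1}$ is bounded. Wang \cite{W1,W2} reached integrability in time. An early estimate without $\nab n$ is due to Andersson \cite{And}, who assumed a sup bound on $k$ and a bound on a space-time Bel--Robinson energy. We use the following two continuation results at the very end of the proof.

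\begin{theorem}[{\cite[Theorem 1.1]{W1}}]\label{thmW}
In the gauge {\rm(CMC)}, $t_*$ is not a breakdown time if $\int_{t_0}^{t_*}\big(\|k\|_{L^\infty(\Sigma_t)}+\|\nab\log n\|_{L^\infty(\Sigma_t)}\big)dt<\infty$.
\end{theorem}

\begin{theorem}[Bounded $L^2$ curvature theorem in continuation form, {\cite[Theorem 2.2 and Section 1.2]{KRS}}]\label{thmKRS}
In the gauge {\rm(MAX)}, $t_*$ is not a breakdown time if $\|\Ric\|_{L^2(\Sigma_t)}+\|\nab k\|_{L^2(\Sigma_t)}$ is bounded and the volume radius of $\Sigma_t$ on scales $\le1$ is bounded from below.
\end{theorem}

Condition \eqref{cond} is weaker than the hypotheses of \cite{KR} and \cite{Pa}. It is not comparable, as a condition on functions, with that of Theorem \ref{thmW}, which asks for less integrability in time but keeps the supremum in space and the lapse. We do not know whether the exponent $2$ in \eqref{cond} can be lowered.

Our starting point is the idea by which Wang \cite{W2} controls the null lapse of a light cone, building on the sharp trace theorem of \cite{KR1,KR2}. A norm $L^q_tL^\infty_x$ that is out of reach is replaced by the trace norm $L^\infty_\omega L^2_t$ along the generators. The latter is estimated by writing the term with too many derivatives in the form $\Dt P+E$. In \cite{W1} the trace of $k$ on normal curves is bounded in a related way. In those papers trace bounds are \emph{consequences} of curvature bounds, and here we go in the opposite direction. There are three main points.

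(1) The Bel--Robinson energy is carried along causal curves, so its growth is governed by $\sup_\ga\int_\ga(n|k|+|\nab n|)$. One would like to estimate $\nab n$ from the lapse equation. As observed in \cite{Pa}, the constant in the usual elliptic estimate depends on the harmonic radius, hence on the very energy one is trying to bound. We break this circle with a gradient estimate for harmonic functions that requires no curvature bound. In the Bochner formula, the evolution equation of $k$ puts the Ricci term in the form $\Dt P+E$, and we average in time along normal curves.

(2) The gradient estimate bounds $|\nab n|$ by the potential $|x|^{-2}*|k|^2$. The trace of this potential on a causal curve is logarithmically divergent if only normal curves are used. We cut off the divergence at the curvature scale by filling a thin tube with causal curves. The remaining logarithm has a small coefficient and is absorbed, in the spirit of \cite{BKM}.

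(3) Theorem \ref{thmKRS} does not cover compact leaves. For these we estimate one more derivative of $\mathbf R$. Here \eqref{cond} yields a space-time bound for $|k||\nab\mathbf R|$, much as the ghost weight of Alinhac \cite{Al} yields a space-time bound in the wave equation.

\subsection{Organization of the paper}
Section \ref{prelim} collects the structure equations, the elliptic estimates and the energy estimate along causal curves. The gradient estimate for harmonic functions is proved in Section \ref{grad}, and the trace estimate for $\nab n$ in Section \ref{trace}. In Section \ref{me} we bound the curvature and complete the proof of Theorem \ref{main}. Two standard lemmas are verified in Section \ref{app}.

\section{\bf Preliminary estimates}\label{prelim}

\subsection{Structure equations}
Let $\tau=\Tr k$, so that $\dot\tau\in\{0,1\}$, and let $d\mu$ be the volume form of $g(t)$. Let $W=(E,H)$ be the pair of electric and magnetic parts of $\mathbf R$, so that $|W|\approx|\mathbf R|$. We denote by $\Dt$ the projection to $\Sigma_t$ of the covariant derivative along $n\mathbf T$. Thus $\Dt=\p_t+nk*$ and $\Dt g=0$, where $*$ stands for contractions with constant coefficients. We recall from \cite{CK,KR} that
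\begin{align}
&\p_tk=-\nab^2n+n(\Ric+\tau k-2k\circ k),\qquad \p_t\,d\mu=-n\tau\,d\mu,\label{evol}\\
&\Delta n=|k|^2n-\dot\tau,\qquad \dv k=0,\qquad R=|k|^2-\tau^2,\label{lapse}\\
&E=\Ric-k\circ k+\tau k,\qquad H=\pm\curl k,\label{gauss}\\
&\Dt k=nE-\nab^2n+n\,k\circ k .\label{dtk}
\end{align}
With $\pi$ denoting either $nk$ or $\nab n$, the Bianchi equations read
\begin{equation}\label{bianchi}
\Dt E=n\curl H+\pi*W,\qquad \Dt H=-n\curl E+\pi*W .
\end{equation}
The maximum principle gives $0<n\le n_0$, where $n_0=\max(1,3t_*^{-2})$ in the gauge (CMC) and $n_0=1$ in the gauge (MAX).

\subsection{Notations and conventions}
From now on \eqref{cond} is assumed. Applying it to normal curves, we obtain from \eqref{metric}, for each $X\ne0$,
\begin{equation}\label{holder}
\left|\log\frac{g(t)(X,X)}{g(s)(X,X)}\right|\le2n_0\big(\K|t-s|\big)^{1/2}.
\end{equation}
Hence the metrics $g(t)$ are uniformly equivalent. In particular their volume radius on scales $\le 1$ is bounded from below, and the Sobolev inequalities for scalars hold uniformly.

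Let $\epsilon_1$ be the absolute constant of Lemma \ref{ell} below. We fix the following.
\begin{itemize}
\item A time $t_1<t_*$ with $n_0^2\K(t_*-t_1)\le c\epsilon_1^2$, where $c$ is a small absolute constant, and a time $t_2\in(t_1,t_*)$.
\item A radius $r_1\le1$ such that the normal coordinates of $g(t_1)$ about any $x\in\Sigma$ are defined for $|y|\le r_1$ and satisfy $|g_{ij}(t)-\delta_{ij}|\le\epsilon_1$ for all $t\in[t_1,t_*)$. This is possible by \eqref{holder}. In these coordinates $\p$ is the Euclidean gradient, and $B_r=B_r(x)=\{|y|<r\}$.
\item A radius $0<r_0\le4^{-4}$ with $r_0^{3/4}\le r_1$ and $r_0\le\inf_x\int_{t_1}^{t_2}n(x,s)\,ds$.
\item The averaged norms $\|f\|_{q,B}=\big(|B|^{-1}\int_B|f|^qdy\big)^{1/q}$.
\item The energy $\Q(t)=2+\int_{\Sigma_t}|W|^2d\mu$.
\end{itemize}
The constants in $\les$ may depend on $\K$, $t_*$ and the solution on $[t_0,t_2]$. They never depend on later times, points, curves or radii.

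\subsection{Elliptic estimates}
For a metric $g$ in a coordinate ball, let $a^{ij}=\sqrt{\det g}\,g^{ij}$ and $L=\p_i(a^{ij}\p_j\,\cdot)=\sqrt{\det g}\,\Delta$.

\begin{lemma}\label{ell}
There is an absolute $\epsilon_1>0$ such that the following hold, with absolute constants, for smooth metrics on $\overline{B_r}$ with $|g_{ij}-\delta_{ij}|\le\epsilon_1$.
\begin{enumerate}
\item[(i)] Let $\frac65\le q\le24$. If $Lv=\p_iX^i+F$ in $B_r$ and $v=0$ on $\p B_r$, then
$$
r^{-1}\|v\|_{q,B_r}+\|\p v\|_{q,B_r}\les\|X\|_{q,B_r}+r\|F\|_{q,B_r}.
$$
If $g$ and $X$ depend smoothly on $s$ in a compact interval $I$ and $F=0$, then also
$$
\big\|\,\|\p v\|_{L^2(I)}\big\|_{q,B_r}\les\big\|\,\|X\|_{L^2(I)}\big\|_{q,B_r}.
$$
\item[(ii)] If $Lu=0$ in $B_r$, then
$$
\|\p u\|_{24,B_{r/2}}\les\|\p u\|_{2,B_r},\qquad \|\p u\|_{2,B_{r/2}}\les r^{-1}\osc_{B_r}u .
$$
If moreover $u>0$, then $|u(y)-u(0)|\les(|y|/r)^{1/2}u(0)$ for $|y|\le r/2$.
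\item[(iii)] If $LY\ge0$ in $B_r$, then $\sup_{B_{r/2}}Y_+\les\|Y_+\|_{1,B_r}$.
\item[(iv)] The Dirichlet Green function of $B_r$ satisfies $0\le G(y,y')\les|y-y'|^{-1}$. If $Lv=F$ in $B_r$ and $v=0$ on $\p B_r$, then $\|\p v\|_{4/3,B_r}\les r\|F\|_{1,B_r}$.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{kest}
On each leaf, $\int_{\Sigma_t}\big(|\nab k|^2+|k|^4+|\Ric|^2\big)d\mu\les\Q(t)$.
\end{lemma}

Both lemmas are known, and their proofs are recalled in Section \ref{app}. We also need the harmonic radius theorem of Anderson, in the form stated in \cite[Theorem 2.5]{KRS}. On a complete $3$-manifold, an upper bound on $\|\Ric\|_{L^2}$ and a lower bound on the volume radius on scales $\le1$ give harmonic coordinates on all balls of a definite radius, in which $g_{ij}$ is comparable to $\delta_{ij}$ and bounded in $W^{2,2}$. Apply this to $\Lambda^2g(t)$, where $\Lambda\ge\Q(t)$, and use $W^{2,2}\subset C^{1/2}$. After a linear change of variables, we find harmonic coordinates for $g(t)$ about any point with
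\begin{equation}\label{harm}
|g_{ij}(y)-\delta_{ij}|\les(\Lambda|y|)^{1/2}\qquad\mbox{for }|y|\le c/\Lambda,
\end{equation}
where $c>0$ is independent of $t$, $\Lambda$ and the point.

\subsection{Energy estimate along causal curves}

\begin{lemma}\label{transport}
On $\Sigma\times[t',T]$, let $e\ge0$ be a smooth function and let $S$ be a smooth vector field tangent to the leaves with $|S|\le e$. Suppose that
$$
\p_t(e\,d\mu)+\dv(nS)\,d\mu\le(Fe+f)\,d\mu ,
$$
where $F,f\ge0$ are continuous and $\int_\ga F\le M$ for all causal curves in this slab. Then
$$
\sup_{t'\le t\le T}\int_{\Sigma_t}e\,d\mu+\int_{t'}^T\!\!\int_{\Sigma_t}|k|^2e\,d\mu\,dt
\le(1+\K)\exp(M)\Big(\int_{\Sigma_{t'}}e\,d\mu+\int_{t'}^T\!\!\int_{\Sigma_t}f\,d\mu\,dt\Big).
$$
\end{lemma}

\begin{proof}
Let $m$ be a smooth positive density on $\Sigma$ of finite mass, independent of $t$. For $\delta>0$ put $\varrho=e\,d\mu+\delta m$ and $V=nS\,d\mu/\varrho$. The vector field $V$ is smooth and $|V|\le n$. Its flow $\Psi_t$, starting at time $t'$, therefore consists of diffeomorphisms of $\Sigma$, and its trajectories are causal curves.

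Since $\mathcal L_V\varrho=\dv(nS)\,d\mu$, we have
$$
\p_t(\Psi_t^*\varrho)\le(F\circ\Psi_t)\,\Psi_t^*\varrho+\Psi_t^*(f\,d\mu).
$$
Gronwall's inequality on each trajectory gives the pointwise bound
$$
\sup_t\Psi_t^*\varrho\le\exp(M)\Big(\varrho(t')+\int_{t'}^T\Psi_t^*(f\,d\mu)\,dt\Big).
$$
By \eqref{cond}, also $\int(|k|^2\circ\Psi_t)\,\Psi_t^*\varrho\,dt\le\K\sup_t\Psi_t^*\varrho$. We integrate both inequalities over $\Sigma$ and let $\delta\to0$.
\end{proof}

Let $S^a=2\epsilon^{aib}E_{ij}H_b{}^j$. Then
$$
|S|\le|W|^2,\qquad \dv S=2\langle H,\curl E\rangle-2\langle E,\curl H\rangle .
$$
By \eqref{bianchi}, Lemma \ref{transport} applies to $e=|W|^2$ with $F=C(n|k|+|\nab n|)$ and $f=0$. Since $\int_\ga n|k|\les1$, we obtain
\begin{equation}\label{BR}
\sup_{t'\le t\le T}\Q(t)\les\Q(t')\exp\Big(C\sup_\ga\int_\ga|\nab n|\Big),
\end{equation}
where the supremum is taken over causal curves defined on $[t',T]$.

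\section{\bf Gradient estimate for harmonic functions}\label{grad}

In this section \eqref{cond} is used only on normal curves. We fix $t\in[t_2,t_*)$ and $x\in\Sigma$, and all balls are centered at $x$.

\begin{proposition}\label{gradient}
If $\rho\le r_0$ and $u$ is harmonic for $g(t)$ in $B_\rho$, then
$$
|\nab u(x)|\les\|\nab u\|_{2,B_\rho}.
$$
\end{proposition}

If the Ricci curvature were nonnegative, $|\nab u|^2$ would be subharmonic. We deduce Proposition \ref{gradient} from the following substitute.

\begin{proposition}\label{almost}
Let $r\le r_0$, let $u$ be harmonic for $g(t)$ in $B_r$, and let $w=|\nab u|^2$. There is a function $Y$, subharmonic for $g(t)$ in $B_{r/4}$, such that
$$
\|w-Y\|_{1,B_{r/4}}\les r^{1/8}\|w\|_{1,B_r}.
$$
\end{proposition}

\begin{proof}[Proof of Proposition \ref{gradient}]
Let $\rho_j=8^{-j}\rho$, and let $Y_j$ be given by Proposition \ref{almost} with $r=\rho_j$. Set
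$$
J_j=\|w\|_{1,B_{\rho_j}},\qquad m_j=\sup_{B_{\rho_{j+1}}}(Y_j)_+,\qquad \delta_j=\rho_j^{1/8}J_j .
$$
By Lemma \ref{ell}(iii), $m_0\les J_0$. On $B_{\rho_{j+1}}$ we have $w\le m_j+|w-Y_j|$, so that
$$
J_{j+1}\le m_j+C\delta_j .
$$
On $B_{\rho_{j+1}/4}$ we have $(Y_{j+1}-m_j)_+\le|Y_{j+1}-w|+|w-Y_j|$. Lemma \ref{ell}(iii), applied to $Y_{j+1}-m_j$, then gives
$$
m_{j+1}\le m_j+C(\delta_j+\delta_{j+1}).
$$
Consequently $J_{j+1}\les J_0+\sum_{i\le j}\rho_i^{1/8}J_i$. The discrete Gronwall inequality yields $J_j\les J_0$ for all $j$. Finally $J_j\to w(x)$.
\end{proof}

The rest of this section is devoted to Proposition \ref{almost}.

\subsection{Estimates for the lapse}
As the lapse may be small, we measure time by the proper time of the normal curve through $x$. Let $\nu(s)=n(x,s)$. By the choice of $r_0$, there is an interval $I\subset[t_1,t]$ with right endpoint $t$ such that
\begin{equation}\label{window}
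\int_I\nu\,ds=r .
\end{equation}

\begin{lemma}\label{lap}
We have
\begin{align}
&\sup_{y\in B_r}\int_I|n(y,s)-\nu(s)|\,ds\les r^{9/8},\qquad \int_I\|\p n(s)\|_{4/3,B_r}\,ds\les r^{1/8},\label{lap1}\\
&\sup_{y\in B_r}\int_In(y,s)\,ds\les r,\qquad \sup_{B_r\times I}|g_{ij}(s)-g_{ij}(t)|\les r^{1/2}.\label{lap2}
\end{align}
\end{lemma}

\begin{proof}
Let $\rho=r^{3/4}\ge4r$. In $B_\rho$ write $n(s)=\phi_s+z_s$, where $\phi_s$ is harmonic for $g(s)$ and $z_s=0$ on $\p B_\rho$. Then $\phi_s>0$. By \eqref{lapse}, $|\Delta z_s|\les1+|k|^2$, and by \eqref{cond} the integral of the right side over $I$ is bounded at each point. Lemma \ref{ell}(iv) and Fubini's theorem give
$$
\sup_{y\in B_\rho}\int_I|z_s(y)|\,ds\les\rho^2=r^{3/2},\qquad \int_I\|\p z_s\|_{4/3,B_\rho}\,ds\les\rho .
$$
In particular $\int_I\phi_s(x)\,ds\les r$, and
$$
\int_I\|\p z_s\|_{4/3,B_r}\,ds\les(\rho/r)^{9/4}\rho=r^{3/16}.
$$
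By Lemma \ref{ell}(ii),
$$
\osc_{B_{2r}}\phi_s+r\|\p\phi_s\|_{2,B_r}\les(r/\rho)^{1/2}\phi_s(x)=r^{1/8}\phi_s(x).
$$
These estimates prove \eqref{lap1}, and the first part of \eqref{lap2} follows from \eqref{window}. The second part follows from \eqref{metric}, because
$$
\int_In|k|\,ds\le\Big(n_0\K\int_In\,ds\Big)^{1/2}\les r^{1/2}.\qedhere
$$
\end{proof}

\subsection{A family of harmonic functions}
Normalize $\|\p u\|_{2,B_r}=1$. Then $\|\p u\|_{24,B_{r/2}}\les1$ by Lemma \ref{ell}(ii). For $s\in I$, let $u_s$ be harmonic for $g(s)$ in $B_{r/2}$ and equal to $u$ on $\p B_{r/2}$. This family is smooth in $(s,y)$, and $u_t=u$. We write $\dot u=\p_su_s$ and
$$
U=\sup_{s\in I}|\p u_s|,\qquad U'=\|\p\dot u\|_{L^2(I)} .
$$

\begin{lemma}\label{family}
We have
$$
\sup_{s\in I}\|\p(u_s-u)\|_{24,B_{r/2}}\les r^{1/2},\qquad \|U\|_{24,B_{r/2}}+\|U'\|_{24,B_{r/2}}\les1 .
$$
\end{lemma}

\begin{proof}
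Let $L_s$ be the operator $L$ of $g(s)$. Then
$$
L_s(u_s-u)=\p_i\big((a^{ij}(t)-a^{ij}(s))\p_ju\big),\qquad L_s\dot u=-\p_i(\dot a^{ij}\p_ju_s),
$$
with zero boundary values. The first estimate follows from \eqref{lap2} and Lemma \ref{ell}(i).

Next, $|\dot a|\le C n_0|k|$, and so $\|\dot a\,\p u_s\|_{L^2(I)}\le Cn_0\K^{1/2}U$ at each point. The second part of Lemma \ref{ell}(i) gives
$$
\|U'\|_{24,B_{r/2}}\le C_0n_0\K^{1/2}\|U\|_{24,B_{r/2}}
$$
with an absolute constant $C_0$. On the other hand $U\le|\p u|+(t_*-t_1)^{1/2}U'$. By the choice of $t_1$, the contribution of $U'$ can be absorbed.
\end{proof}

\subsection{Decomposition of the Ricci term}
In the next lemma all operations refer to $g(s)$.

\begin{lemma}\label{decomp}
Let $w_s=|\nab u_s|^2$ and $P=k(\nab u_s,\nab u_s)$. Then
\begin{equation}\label{bochner}
\dv\Big(\frac n2\nab w_s-\langle\nab n,\nab u_s\rangle\nab u_s\Big)d\mu=\big(n|\nab^2u_s|^2+\err\big)d\mu+\p_s(P\,d\mu),
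\end{equation}
where $\err=-2n|k(\nab u_s,\cdot)|^2-2k(\nab u_s,\nab\dot u)$.
\end{lemma}

\begin{proof}
Since $u_s$ is harmonic,
\begin{align*}
\tfrac12\Delta w_s&=|\nab^2u_s|^2+\Ric(\nab u_s,\nab u_s),\\
\dv\big(\langle\nab n,\nab u_s\rangle\nab u_s\big)&=\nab^2n(\nab u_s,\nab u_s)+\tfrac12\langle\nab n,\nab w_s\rangle .
\end{align*}
The divergence in \eqref{bochner} therefore equals
$$
n|\nab^2u_s|^2+(n\Ric-\nab^2n)(\nab u_s,\nab u_s).
$$
From $\p_sg^{ij}=2nk^{ij}$ we get
$$
\p_sP=(\p_sk)(\nab u_s,\nab u_s)+4n|k(\nab u_s,\cdot)|^2+2k(\nab u_s,\nab\dot u).
$$
We insert \eqref{evol}. The terms containing $\tau$ cancel in $\p_s(P\,d\mu)$, which leaves
$$
\p_s(P\,d\mu)=\big((n\Ric-\nab^2n)(\nab u_s,\nab u_s)-\err\big)d\mu .\qedhere
$$
\end{proof}

\begin{proof}[Proof of Proposition \ref{almost}]
Fix $0\le\zeta\in C_c^\infty(0,1)$ with $\int\zeta=1$, and let $\eta(s)=\zeta\big(r^{-1}\int_s^t\nu\big)$. Then $\eta$ vanishes at both ends of $I$, and
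$$
r^{-1}\int_I\eta\nu\,ds=1,\qquad |\dot\eta|\les r^{-1}\nu .
$$
At each point of $B_{r/2}$, \eqref{cond} and the Cauchy--Schwarz inequality give $\int_I\nu|k|\,ds\les r^{1/2}$ and
\begin{equation}\label{errors}
\int_I\big(|\dot\eta||P|+|\err|\big)ds\les r^{-1/2}U^2+U^2+UU' .
\end{equation}
By Lemma \ref{family}, the norm $\|\cdot\|_{12,B_{r/2}}$ of the right side is $\les r^{-1/2}$.

{\bf Step 1.} We first estimate the Hessian. Let $\chi\in C_c^\infty(B_{r/2})$ be equal to $1$ on $B_{r/4}$, with $|\p\chi|\les r^{-1}$. Multiply \eqref{bochner} by $\eta\chi^2$ and integrate by parts in space and in time. Since $|\nab w_s|\les U|\nab^2u_s|$, the term containing $\nab w_s$ can be absorbed by Young's inequality. We obtain
\begin{multline*}
\int_{B_{r/2}}\int_I\eta\chi^2n|\nab^2u_s|^2\,ds\,dy\\
\les\int_{B_{r/2}}\int_I\big(r^{-2}nU^2+r^{-1}|\p n|U^2+|\dot\eta||P|+|\err|\big)ds\,dy .
\end{multline*}
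By Lemmas \ref{lap} and \ref{family} and \eqref{errors}, it follows that
\begin{equation}\label{hess}
\Big\|\int_I\eta n|\nab^2u_s|^2ds\Big\|_{1,B_{r/4}}\les r^{-1}.
\end{equation}

{\bf Step 2.} Define
$$
Y_0=r^{-1}\int_I\eta\,n\,w_s\,ds .
$$
We have
$$
Y_0-w=r^{-1}\int_I\eta(n-\nu)w_s\,ds+r^{-1}\int_I\eta\nu(w_s-w)\,ds .
$$
Lemmas \ref{lap} and \ref{family} therefore imply
\begin{equation}\label{close}
\|Y_0-w\|_{1,B_{r/4}}\les r^{1/8}+r^{1/2}\les r^{1/8}.
\end{equation}

{\bf Step 3.} Multiply \eqref{bochner} by $2\eta/r$, integrate over $I$, and discard the nonnegative Hessian term. In coordinates the result is $L_tY_0\ge\p_iX^i+F$, where
\begin{align*}
X&=r^{-1}\int_I\eta\Big(\big(a(t)-a(s)\big)n\,\p w_s+w_s\,a(t)\p n+2\langle\nab n,\nab u_s\rangle a(s)\p u_s\Big)ds,\\
F&=2r^{-1}\int_I(\eta\err-\dot\eta P)\sqrt{\det g(s)}\,ds .
\end{align*}
By \eqref{lap2} and the Cauchy--Schwarz inequality, the first term of $X$ is pointwise
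$$
\les U\Big(\int_I\eta n|\nab^2u_s|^2ds\Big)^{1/2}.
$$
By \eqref{hess}, its norm $\|\cdot\|_{6/5,B_{r/4}}$ is $\les r^{-1/2}$. For the other two terms we use \eqref{lap1} and H\"older's inequality with $\frac34+\frac1{12}=\frac56$, which gives the bound $r^{-7/8}$. Together with \eqref{errors} this yields
$$
r\|X\|_{6/5,B_{r/4}}+r^2\|F\|_{6/5,B_{r/4}}\les r^{1/8}.
$$
Solve $L_tZ=\p_iX^i+F$ in $B_{r/4}$ with zero boundary values. By Lemma \ref{ell}(i), $\|Z\|_{1,B_{r/4}}\les r^{1/8}$. The function $Y=Y_0-Z$ is subharmonic, and \eqref{close} gives the required estimate.
\end{proof}

\section{\bf Trace estimate for the lapse}\label{trace}

Let $t_2\le t'<T<t_*$, and put
$$
\theta=t_*-t',\qquad \Qb=\sup_{t'\le t\le T}\Q(t).
$$
The goal of this section is the following estimate, whose constant does not depend on $t'$ or $T$.

\begin{theorem}[Trace estimate]\label{tracethm}
For every causal curve $\ga$ defined on $[t',T]$,
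$$
\int_\ga|\nab n|\les1+\theta\log\Qb .
$$
\end{theorem}

We begin with a pointwise bound.

\begin{lemma}\label{riesz}
For $t\ge t_2$ and $x\in\Sigma$,
$$
|\nab n(x,t)|\les1+\int_{B_{r_0}(x)}\frac{|k(y,t)|^2}{|y|^2}\,dy\les\Q(t).
$$
\end{lemma}

\begin{proof}
In $B_{r_0}(x)$ we have
$$
n=\phi-\int G(\cdot,y)(|k|^2n-\dot\tau)\,d\mu(y),
$$
where $\phi$ is harmonic and $0<\phi\le n_0$. Proposition \ref{gradient} and Lemma \ref{ell}(ii) give $|\nab\phi(x)|\les1$. The function $G(\cdot,y)$ is harmonic and $\les|y|^{-1}$ in $B_{|y|/2}(x)$, so the same two results give $|\nab_xG(x,y)|\les|y|^{-2}$. This proves the first inequality. The second follows from Hardy's inequality applied to $|k|$, the bound $|\nab|k||\le|\nab k|$, and Lemma \ref{kest}.
\end{proof}

For $\rho\le r_0$ define the tube integral
$$
J(\rho)=\int_{t'}^T\int_{B_\rho(\ga(t))}|k|^2\,d\mu\,dt .
$$

\begin{lemma}\label{tube}
There is a constant $c_1>0$ such that
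\begin{align}
J(\rho)&\les\rho^2(\theta+\rho)&&\mbox{for all }\rho\le r_0,\label{tube1}\\
J(\rho)&\les\rho^2(\rho\Qb)^{1/3}&&\mbox{if }\rho\Qb\le c_1.\label{tube2}
\end{align}
\end{lemma}

\begin{proof}[Proof of Theorem \ref{tracethm}]
We sum over the dyadic radii $\rho=2^{-j}r_0$. Lemmas \ref{riesz} and \ref{tube} give
$$
\int_\ga|\nab n|\les1+\sum_\rho\rho^{-2}J(\rho)\les1+\sum_{\rho>c_1/\Qb}(\theta+\rho)+\sum_{\rho\le c_1/\Qb}(\rho\Qb)^{1/3}.
$$
The first sum on the right has $\les\log\Qb$ terms, so it is $\les1+\theta\log\Qb$. The second is a bounded geometric series.
\end{proof}

\begin{proof}[Proof of Lemma \ref{tube}]
The image of $\ga$ in $(\Sigma,g(t_1))$ has length $\les\theta$. Its $\rho$-neighborhood therefore has volume $\les\rho^2(\theta+\rho)$. Applying \eqref{cond} to the normal curves through this neighborhood gives \eqref{tube1}.

To prove \eqref{tube2}, we fill the tube with causal curves that follow $\ga$ for a time much longer than $\rho$. Let $\ell=\rho^{2/3}\Qb^{-1/3}$, so that
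$$
\ell\Qb=(\rho\Qb)^{2/3},\qquad \rho/\ell=(\rho\Qb)^{1/3}.
$$
Both quantities are small when $c_1$ is small. Divide $[t',T]$ into $\les\ell^{-1}$ intervals of length at most $\ell$. It suffices to show that each of them contributes $\les\rho^3$ to $J(\rho)$, since $\rho^3/\ell=\rho^2(\rho\Qb)^{1/3}$.

Let $[s,s']$ be one of these intervals. Take the coordinates \eqref{harm} for $g(s)$ about $\ga(s)$, with $\Lambda=\Qb$, and transport them along $\mathbf T$. Write $\nu(t)=n(\ga(t),t)$. By \eqref{harm}, \eqref{holder} and Lemma \ref{riesz}, there is a number $\omega=C(\ell\Qb)^{1/2}\le1$ with the following properties. The curve $\ga$ stays in $\{|y|\le2n_0\ell\}$, and for $t\in[s,s']$ and $|y|\le3n_0\ell$,
$$
(1+\omega)^{-1}|\xi|\le|\xi|_{g(y,t)}\le(1+\omega)|\xi|,\qquad |n(y,t)-\nu(t)|\le\omega .
$$
Here $|\xi|$ is the Euclidean norm. We slow $\ga$ down by setting
$$
\beta(s)=0,\qquad \dot\beta=\lambda\dot\ga,\qquad \lambda(t)=\Big(1-\frac{4n_0\omega}{\nu(t)}\Big)_+ .
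$$
If $\lambda(t)>0$ and $|y|\le3n_0\ell$, then
$$
|\dot\beta|_{g(y,t)}\le\lambda(1+\omega)^2\nu\le\lambda\nu+3n_0\omega=\nu-n_0\omega\le n(y,t).
$$
If $\lambda(t)=0$, then $\dot\beta=0$. Also $|\beta|\le 2n_0\ell$. Hence every translate $t\mapsto\beta(t)+y$ with $|y|\le\ell$ is a causal curve.

Moreover $|\dot\ga-\dot\beta|\le2(1-\lambda)\nu\le8n_0\omega$, and so $|\ga-\beta|\les\omega\ell\les\rho$. It follows that
$$
B_\rho(\ga(t))\subset\{\beta(t)+y:|y|\le C\rho\},
$$
and $C\rho\le\ell$ if $c_1$ is small. By Fubini's theorem and \eqref{cond},
$$
\int_s^{s'}\!\!\int_{B_\rho(\ga(t))}|k|^2d\mu\,dt\les\int_{|y|\le C\rho}\int_s^{s'}|k|^2(\beta(t)+y,t)\,dt\,dy\les\rho^3 .\qedhere
$$
\end{proof}

\section{\bf Main estimates}\label{me}

\subsection{Estimate for the curvature}

\begin{proposition}\label{Qbound}
The estimate \eqref{mainest} holds in both gauges.
\end{proposition}

\begin{proof}
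By \eqref{BR} and Theorem \ref{tracethm},
$$
\log\Qb\le\log\Q(t')+C+C\theta\log\Qb ,
$$
where $C$ is independent of $t'$ and $T$. Fix $t'$ so close to $t_*$ that $C\theta\le\frac12$. Then $\log\Qb\le2\log\Q(t')+2C$ for every $T<t_*$, so $\Q$ is bounded. The bounds for $\nab k$ and $\nab n$ follow from Lemmas \ref{kest} and \ref{riesz}.
\end{proof}

\subsection{Estimate for the first derivatives of the curvature}
In this subsection the gauge is (CMC), and the constants may also depend on $\sup\Q$. We abbreviate $\|\cdot\|_q=\|\cdot\|_{L^q(\Sigma_t)}$. By Proposition \ref{Qbound} and the Sobolev inequality,
\begin{equation}\label{known}
\|W\|_2+\|k\|_6+\|\nab n\|_\infty\les1 .
\end{equation}

\begin{lemma}\label{fixed}
On each leaf we have $n^{-1}\les1$, and
\begin{align}
\|k\|_\infty+\|\nab k\|_4&\les1+\|H\|_4,\label{f1}\\
\|k\|_8^8+\|\nab^2n\|_4^4&\les1+\|H\|_4^2,\label{f2}\\
\|H\|_4^4&\les\int_{\Sigma_t}|k|^2|\nab H|^2d\mu .\label{f3}
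\end{align}
\end{lemma}

\begin{proof}
By \eqref{lapse}, $f=n^{-1}$ satisfies $-\Delta f\le|k|^2f-f^2$. Integration gives $\|f\|_2\le\|k\|_4^2\les1$. Since $|k|^2$ is bounded in $L^2$ and $2>\frac32$, Moser's local estimate \cite[Theorem 4.1]{HL} gives $f\les1$.

As $\Q$ is bounded, $\Sigma_t$ is covered by a bounded number of harmonic charts of a definite size. In these charts $g$ is bounded in $W^{2,2}\subset C^{1/2}$, and the Christoffel symbols $\Gamma$ are bounded in $L^6$. By \eqref{lapse} and \eqref{gauss}, each row of the matrix $(k_{ij})$ solves a div-curl system with right side $O(|H|+|\Gamma||k|)$. The interior $L^4$ estimate for such systems with H\"older coefficients gives
$$
\|\nab k\|_4\les\|H\|_4+\|k\|_{12}\les\|H\|_4+\|k\|_\infty^{1/2}.
$$
Morrey's inequality gives $\|k\|_\infty\les1+\|\nab k\|_4$, and \eqref{f1} follows.

Next, $\|k\|_8^8\le\|k\|_6^6\|k\|_\infty^2\les1+\|H\|_4^2$. In harmonic charts $\Delta=g^{ij}\p_i\p_j$, so the $W^{2,4}$ estimate and \eqref{known} give $\|\nab^2n\|_4\les1+\|k\|_8^2$. This proves \eqref{f2}.

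Finally, $H=\pm\curl k$ and $\curl$ is formally self-adjoint. Hence
$$
\int|H|^4=\pm\int\langle\curl(|H|^2H),k\rangle\les\int|k||H|^2|\nab H| ,
$$
and \eqref{f3} follows from the Cauchy--Schwarz inequality.
\end{proof}

\begin{proposition}\label{H3}
In the gauge {\rm(CMC)}, $\sup_t\|\nab W\|_{L^2(\Sigma_t)}<\infty$.
\end{proposition}

\begin{proof}
Let $t_2\le t'<T<t_*$ and $\theta=t_*-t'$. We write $\iint$ for the integral over $\Sigma\times[t',T]$, and set
$$
\E=1+\sup_{t'\le t\le T}\|\nab W\|_2^2,\qquad \F=\iint|k|^2|\nab W|^2,
$$
$$
N=1+|W|+|k|^2+|\nab k|+|\nab^2n| .
$$

{\bf Step 1.} We claim that
\begin{equation}\label{L4}
\iint N^4\les\E+\F .
\end{equation}
By \eqref{f1} and \eqref{f2}, it suffices to bound $\iint|W|^4$. By \eqref{f3}, $\iint|H|^4\les\F$.

For $E$ we use \eqref{dtk}, which once more expresses the curvature as a time derivative plus an error:
$$
\iint n|E|^4=\iint|E|^2\big\langle E,\ \Dt k+\nab^2n-n\,k\circ k\big\rangle .
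$$
We integrate the first term by parts in time. The boundary terms are bounded by
$$
2\sup_t\int|k||E|^3\le2\sup_t\|k\|_6\|E\|_2\|E\|_6^2\les\E .
$$
By \eqref{bianchi} and \eqref{known}, $|\Dt E|\les|\nab W|+(1+|k|)|W|$. Since $n^{-1}\les1$, we arrive at
$$
\iint|W|^4\les\E+\F+\iint|k||W|^2|\nab W|+\iint\big(1+|k|^2+|\nab^2n|\big)|W|^3 .
$$
Young's inequality and \eqref{f2} now give
$$
\iint|W|^4\les\E+\F+\int_{t'}^T\big(1+\|H\|_4^2\big)dt\les\E+\F .
$$
This proves \eqref{L4}.

{\bf Step 2.} We differentiate \eqref{bianchi}. The commutators have the form
$$
[\Dt,\nab]W=nk*\nab W+\nab(nk)*W,\qquad [\nab,\curl]W=\Ric*W .
$$
Let $\curl$ act on the two original indices. By \eqref{gauss} and \eqref{known},
$$
|\Dt\nab E-n\curl\nab H|+|\Dt\nab H+n\curl\nab E|\les(1+|k|)|\nab W|+N^2 .
$$
Put $e=|\nab W|^2$ and $S^a=2\epsilon^{aib}\nab_cE_{ij}\nab^cH_b{}^j$. Then $|S|\le e$. The hypothesis of Lemma \ref{transport} holds with $F=C(1+|k|)$ and $f=CN^2|\nab W|$, and $\int_\ga F\les1$ by \eqref{cond}. The lemma and \eqref{L4} give
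\begin{align*}
\E+\F&\les1+\|\nab W\|^2_{L^2(\Sigma_{t'})}+\Big(\iint N^4\Big)^{1/2}(\theta\E)^{1/2}\\
&\les1+\|\nab W\|^2_{L^2(\Sigma_{t'})}+\theta^{1/2}(\E+\F).
\end{align*}
The constants do not depend on $t'$ or $T$. We fix $t'$ close enough to $t_*$ to absorb the last term, and let $T\to t_*$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The estimate \eqref{mainest} is Proposition \ref{Qbound}.

In the gauge (MAX), Lemma \ref{kest} bounds $\Ric$ and $\nab k$ in $L^2(\Sigma_t)$, and \eqref{holder} bounds the volume radius from below. Hence Theorem \ref{thmKRS} applies.

In the gauge (CMC), Proposition \ref{H3} and the Sobolev inequality bound $\|H\|_{L^4(\Sigma_t)}$. By Lemma \ref{fixed} and \eqref{known}, both $k$ and $\nab\log n$ are then uniformly bounded. Hence Theorem \ref{thmW} applies.
\end{proof}

\section{\bf Appendix}\label{app}

\begin{proof}[Proof of Lemma \ref{ell}]
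For the Euclidean Laplacian, (i) is the Calder\'on--Zygmund estimate in a ball. The linear map $X\mapsto\p v$ is bounded on $L^q(B_r)$, so by the Marcinkiewicz--Zygmund theorem it is bounded on $L^q(B_r;L^2(I))$. For general $g$ we follow Meyers \cite{Me} and write
$$
\p_i\p_iv=\p_i\big(X^i+(\delta^{ij}-a^{ij})\p_jv\big)+F .
$$
Multiplication by $\delta^{ij}-a^{ij}$ has norm $O(\epsilon_1)$ on both spaces, so this term can be absorbed.

The first estimate in (ii) follows by applying (i) to cut-offs of $u$ minus its mean, together with the Sobolev inequality. The second is Caccioppoli's inequality. The third follows from the first two and the inequalities of Morrey and Harnack. Part (iii) is the local maximum principle \cite[Theorem 4.1]{HL}, and part (iv) is contained in \cite{LSW}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{kest}]
This is the computation of \cite[Section 8]{KR}. The traceless part $\hat k$ of $k$ is divergence free, and $\nab\hat k=\nab k$. Integration by parts in dimension three gives
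$$
\int_{\Sigma_t}\Big(|\nab k|^2+3\langle\Ric,\hat k\circ\hat k\rangle-\tfrac12R|\hat k|^2\Big)=\int_{\Sigma_t}|H|^2 .
$$
We substitute \eqref{lapse} and \eqref{gauss}, and use the identity $|\hat k\circ\hat k|^2=\frac12|\hat k|^4$. This yields
$$
\int_{\Sigma_t}\big(|\nab k|^2+|\hat k|^4\big)\les\int_{\Sigma_t}\big(|H|^2+|E||\hat k|^2+|\tau||\hat k|^3+\tau^2|\hat k|^2\big).
$$
Either $\tau=0$, or both $\tau$ and the volume of $\Sigma_t$ are bounded. Young's inequality therefore bounds $\nab k$ and $k$, and \eqref{gauss} bounds $\Ric$.
\end{proof}

\end{document}
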